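\documentclass[12pt,twoside]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\dbar}{\bar\partial}
\newcommand{\ctr}{\mathbin{\lrcorner}}
\DeclareMathOperator{\rank}{rank}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{say}[thm]{}
\numberwithin{equation}{section}

\title{On the Kodaira dimension and Hodge norms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14D06; Secondary 14D07, 14E30}
\keywords{logarithmic Kodaira dimension, Viehweg--Zuo sheaves,
Hodge metric, pseudo-effectivity}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Park and Fujino--Fujisawa on
logarithmic tensors on the base of a log smooth family. It uses neither
mixed Hodge structures nor the theory of degenerations of Hodge structures.
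\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec1}

This paper is about the descent of positivity of log canonical divisors
along smooth morphisms. All varieties are complex. Our aim is to find a
short route to the following main theorem of Fujino and Fujisawa \cite{FF}.
The case $E=f^{-1}(D)$ is due to Park \cite[Section 3]{Pa}.

\begin{thm}[{see \cite[Theorem 1.4]{FF}}]\label{thm-main}
Consider smooth projective varieties $X$ and $Y$, simple normal crossing
divisors $E\subset X$ and $D\subset Y$, and a surjective morphism
$f\colon X\to Y$ with $f^{-1}(D)\subset E$. Suppose that, over
$Y\setminus D$, the morphism $f$ is smooth and $E$ is relatively normal
crossing. Write
\[
\omega_f:=\omega_X(E)\otimes f^*(\omega_Y(D))^{\otimes -1}.
\]
If a line bundle $\mathscr L$ on $Y$ admits a nonzero homomorphism
$\mathscr L^{\otimes N}\to (f_*\omega_f^{\otimes N})^{\vee\vee}$ with
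$N>0$, then there are integers $r>0$, $k\geq 0$, a pseudo-effective line
bundle $\mathscr P$, and a nonzero homomorphism
\[
\mathscr L^{\otimes r}\otimes \mathscr P\to
\left(\Omega^1_Y(\log D)\right)^{\otimes kr}.
\]
\end{thm}

At no extra cost, we can replace $\mathscr L^{\otimes N}$ by a line bundle
which need not be an $N$-th power. Theorem \ref{thm-main} is essentially the
case $\mathscr M=\mathscr L^{\otimes N}$ of the next statement.

\begin{thm}\label{thm-root}
Let $f$, $E$, and $D$ be as in Theorem \ref{thm-main}. Let $\mathscr M$ be a
line bundle on $Y$ with a nonzero homomorphism
$\mathscr M\to (f_*\omega_f^{\otimes N})^{\vee\vee}$, where $N>0$. Then, for
some $0\leq k\leq \dim X-\dim Y$, there is a saturated subsheaf
$\mathscr Q\subset (\Omega^1_Y(\log D))^{\otimes k}$ of rank $r>0$ such that
$(\det \mathscr Q)^{\otimes N}\otimes \mathscr M^{\otimes -r}$ is
pseudo-effective.
\end{thm}

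The proof in \cite{FF} follows the method of Viehweg and Zuo
(\cite{VZ1}, \cite{VZ2}; see also \cite{PS} and \cite{Pa}). One extracts a
root $\sigma$ of the given pluricanonical form on a cover of $X$, and applies
the Higgs field $\theta$ to $\sigma$ until the result lies in the kernel of
$\theta$. Most of the work is spent on the points of $Y$ where the cover
degenerates. It requires an admissible variation of mixed Hodge structure
and a description of its canonical extension by logarithmic forms
\cite[Section 6]{FF}. It also requires a semipositivity theorem, which rests
on unipotent reduction and monodromy weight filtrations
\cite[Sections 3 and 7]{FF}. The later construction in \cite[Section 3]{O}
again uses mixed variations and Schmid's extensions.

We keep $\sigma$ and its iterates, but we never extend the Hodge bundles.
Three observations replace the machinery above.
\begin{itemize}
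\item[(a)] By adjunction, we may assume that the pluricanonical form vanishes
on the horizontal part of $E$. Then $\sigma$ has no poles on the fibers, and
the cohomology of compact fibers suffices.
\item[(b)] For logarithmic vector fields $v_1,\dots,v_q$ on $(Y,D)$, the Hodge
norms satisfy
\[
\|\theta_{v_q}\cdots\theta_{v_1}\sigma\|\leq C\|\sigma\|,
\]
where $C$ stays bounded when the cover degenerates (Theorem \ref{thm-est}).
\item[(c)] The function $\|\sigma\|^2$ is an explicit fiber integral on $X$,
so Fubini's theorem controls its growth.
\end{itemize}
Besides resolution of singularities, we only need the Hodge theory of smooth
projective families, including Griffiths' curvature formula, and standard
facts on plurisubharmonic functions.

\begin{rem}[Related work]\label{rem-credit}
The use of the negativity of $\ker\theta$ comes from Zuo \cite{Z} and
Viehweg--Zuo, and the passage to a determinant is as in
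\cite[Lemma 3.7]{Pa}. Brunebarbe \cite{B} expressed this negativity by
singular metrics. The closest precedent for (b) and (c) that we know is the
work of Berndtsson, P\u aun, and Wang \cite{BPW}. They extend metrics on
kernels of Kodaira--Spencer maps across the singular fibers without the
asymptotic theory of period maps. They use no cover, and instead impose
curvature conditions on a twisting line bundle, which are not available in
Theorem \ref{thm-main}. For families of curves, bounds by the supremum norm
of a Beltrami differential are familiar in Teichm\"uller theory (see, for
example, \cite{Fo}, and the recent \cite{HLZ}). Fiber integrals of roots of
pluricanonical forms are a classical tool, and are combined with the
Viehweg--Zuo cover in \cite{A}. Finally, (a) is an elementary substitute for
the passage to a weight quotient in \cite{FF} and \cite{O}.
\end{rem}

Together with the theorems of Campana and P\u aun, Theorem \ref{thm-root}
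gives the following.

\begin{cor}\label{cor-descent}
Let $f$, $E$, and $D$ be as in Theorem \ref{thm-main}, and let $A$ be a
pseudo-effective Cartier divisor on $Y$. Suppose that there is a nonzero
homomorphism
\[
\mathscr O_Y(A-b(K_Y+D))\to (f_*\omega_f^{\otimes N})^{\vee\vee}
\]
with positive integers $b$ and $N$. Then $K_Y+D$ is pseudo-effective, and so
is $c(K_Y+D)-A$ for some rational number $c>0$.
\end{cor}

In this way we recover the geometric applications of \cite{FF} without
quoting Park's logarithmic base change theorem. Fiber products are needed only
for (iv).

\begin{cor}[{see \cite[Theorems 4.5, 1.8, 1.5, and Lemma 5.1]{FF}}]
\label{cor-kodaira}
Let $f$, $E$, and $D$ be as in Theorem \ref{thm-main}. In {\rm (iii)} and
{\rm (iv)}, suppose that $f$ has connected fibers, and let $F$ be a very
general one.
\begin{itemize}
\item[{\rm (i)}] If $\kappa(X,K_X+E)\geq 0$, then $K_Y+D$ is pseudo-effective.
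\item[{\rm (ii)}] If $\kappa(X,K_X+E-\varepsilon f^*D)\geq 0$ for a rational
$\varepsilon>0$, then $K_Y+(1-\delta)D$ is pseudo-effective for a rational
$\delta>0$.
\item[{\rm (iii)}] If $\kappa(X,K_X+E)=\kappa(F,(K_X+E)|_F)+\dim Y$ and this
number is not $-\infty$, then $K_Y+D$ is big.
\item[{\rm (iv)}] If $\kappa_\sigma(Y,K_Y+D)=0$, then
$\kappa(X,K_X+E)\leq\kappa(F,(K_X+E)|_F)$.
\end{itemize}
\end{cor}

The converse of (iii) is Maehara's theorem (see \cite[Remark 1.6]{FF}). The
conditional superadditivity theorem \cite[Theorem 1.12]{FF} is (iv) combined
with easy addition along the Iitaka fibration of $K_Y+D$. An unconditional
version, which strengthens (i) and (iv), is the subject of the preprint
\cite{O}; we do not use or reprove it.

The paper is arranged as follows. Section \ref{sec2} fixes notation and states
the classical results that we use. Section \ref{sec3} contains the estimate
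(b). Theorems \ref{thm-root} and \ref{thm-main} are proved in Section
\ref{sec4}. Section \ref{sec5}, on which these proofs do not depend, treats
the corollaries.

\section{Preliminaries}\label{sec2}

\subsection{Basic definitions}
From now on, $f$, $E$, and $D$ are as in Theorem \ref{thm-main}. We set
$n=\dim Y$, $d=\dim X-n$, and $\mathscr T=T_Y(-\log D)$. The fibers
$X_y=f^{-1}(y)$ may be disconnected. A Zariski open subset of $Y$ is
\emph{large} if its complement has codimension at least two. Determinants of
torsion-free sheaves are always reflexive hulls.

The hypothesis over $Y\setminus D$ says that local coordinates on $Y$ can be
completed by functions $x_1,\dots,x_d$ to local coordinates on $X$ in which
$E=\{x_1\cdots x_l=0\}$, where $0\leq l\leq d$. Hence a component of $E$
either dominates $Y$, in which case we call it \emph{horizontal}, or lies in
$f^{-1}(D)$. The next lemma is standard.

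\begin{lem}\label{lem-lift}
There is a large open set $Y^\circ\subset Y$ over which
$df\colon T_X(-\log E)\to f^*\mathscr T$ is surjective. In particular,
$\Omega^1_{X/Y}(\log E)$ is locally free over $Y^\circ$, with determinant
$\omega_f$.
\end{lem}

\begin{proof}
Over $Y\setminus D$ this is clear. Let $y$ be a general point of a component
$D_1$ of $D$, with coordinates $t_1,\dots,t_n$ such that $D_1=\{t_1=0\}$. Let
$x\in X_y$, and let $S$ be the smallest stratum of $E$ through $x$. As
$f^{-1}(D_1)$ is a union of components of $E$, we have $f(S)\subset D_1$.
There are finitely many strata and $y$ is general, so $S\to D_1$ is a
submersion at $x$. Thus $f^*dt_2,\dots,f^*dt_n$ have no residues and are
independent on $T_xS$, while $f^*(dt_1/t_1)$ has a nonzero residue at $x$.
These $n$ forms are therefore independent in the fiber of
$\Omega^1_X(\log E)$ at $x$.
\end{proof}

For an $N$-canonical form $s=a\,(dz_1\wedge\dots\wedge dz_p)^{\otimes N}$ on a
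$p$-dimensional manifold, $|s|^{2/N}$ is the measure
$|a|^{2/N}\prod_j i\,dz_j\wedge d\bar z_j$. We contract with vector-valued
$(0,1)$-forms by the rule
$(\beta\otimes w)\ctr\alpha=\beta\wedge(w\ctr\alpha)$. For a $C^\infty$ vector
field $w$ of type $(1,0)$, we then have
\begin{equation}\label{eq-leibniz}
\dbar(w\ctr\alpha)=\dbar w\ctr\alpha-w\ctr\dbar\alpha.
\end{equation}

\subsection{Plurisubharmonic functions}\label{subsec-psh}
We write psh for plurisubharmonic. A psh function extends uniquely across an
analytic subset if it is locally bounded above near that subset, or if the
subset has codimension at least two \cite{GR}. A line bundle on a smooth
projective variety is pseudo-effective if it has a singular Hermitian metric
with psh local weights, not identically $-\infty$ \cite[Proposition 4.2]{D}.

\begin{lem}\label{lem-ext}
Let $U$ be the unit polydisc with coordinates $t_1,\dots,t_n$ and Lebesgue
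measure $d\lambda$. Let $u$ be psh on $U^*=U\setminus\{t_1=0\}$, and suppose
that
\[
\int_{U^*}e^u|t_1|^{2\varepsilon-2}\,d\lambda<\infty
\quad\text{for every }\varepsilon>0.
\]
Then $u$ extends to a psh function near the origin.
\end{lem}

\begin{proof}
Put $W=\{\max_j|t_j|\leq 1/2\}$. For $y\in W\cap U^*$, apply the mean value
inequality for $e^u$ on the polydisc with center $y$ and radii
$(|y_1|/2,1/2,\dots,1/2)$. There $|t_1|$ is comparable to $|y_1|$, so
$e^{u(y)}\leq C_\varepsilon|y_1|^{-2\varepsilon}$. Thus
$u+2\varepsilon\log|t_1|$ is bounded above on $W\cap U^*$. The maximum
principle in the variable $t_1$ bounds it by the maximum of $u$ on
$W\cap\{|t_1|=1/2\}$, which does not depend on $\varepsilon$. Letting
$\varepsilon\to0$, we see that $u$ is bounded above on $W\cap U^*$.
\end{proof}

\subsection{Systems of Hodge bundles}\label{subsec-hodge}
Let $Z$ be a smooth projective variety, and let $g\colon Z\to Y$ be a
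surjective morphism which is smooth of relative dimension $d$ over a Zariski
open set $V$. The sheaf $\mathscr H^q=R^qg_*\Omega^{d-q}_{Z/Y}|_V$ is an
algebraic vector bundle with fibers $H^{d-q,q}(Z_y)$. Cup product with the
Kodaira--Spencer class defines the algebraic Higgs field
$\theta\colon T_V\otimes\mathscr H^q\to\mathscr H^{q+1}$. For a class
$a\in H^{d-q,q}(Z_y)$, we put
\[
\|a\|^2=(-1)^qi^{d^2}\int_{Z_y}a\wedge\bar a.
\]
We use the following classical facts. For (H1) and (H2), see
\cite[Chapters 5, 6, 9, and 10]{V}.

\begin{itemize}
\item[(H1)] Let $v$ be a local holomorphic vector field on $V$, and let
$\hat v$ be a $C^\infty$ lift to $Z$ of type $(1,0)$. Then
$\theta_v[\alpha]=[\dbar\hat v|_{Z_y}\ctr\alpha]$ for every $\dbar$-closed
$(d-q,q)$-form $\alpha$ on $Z_y$. Up to sign, $\theta$ is induced by the
Gauss--Manin connection.

\item[(H2)] If $a$ is primitive for a K\"ahler form $\omega'$ on $Z_y$, then
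\[
0\leq \|a\|^2\leq\int_{Z_y}|\alpha|^2_{\omega'}\,dV_{\omega'}
\]
for every Dolbeault representative $\alpha$ of $a$. Indeed, the harmonic
representative minimizes the $L^2$ norm, and its $L^2$ norm is $\|a\|$.

\item[(H3)] The classes which are primitive for a fixed ample class on $Z$
form a polarized variation of Hodge structure with Hodge norm $\|\cdot\|$. If
$e_1,\dots,e_r$ are local holomorphic primitive sections of $\mathscr H^q$
killed by $\theta$, then $\log\|e_1\wedge\dots\wedge e_r\|^2$ is psh. This is
Griffiths' curvature formula
\[
\langle\Theta(v,\bar v)e,e\rangle=\|\theta_ve\|^2-\|\theta_v^*e\|^2
\]
(see \cite[Theorem 5.2]{G}), applied to the $r$-th exterior power of the
variation and to $e=e_1\wedge\dots\wedge e_r$.
\end{itemize}

A K\"ahler class on $Z$ restricts to a flat family of $(1,1)$-classes on the
fibers. Cup product with it commutes with $\theta$, and kills $\mathscr H^0$
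for reasons of type. Hence every iterate
$\theta_{v_q}\cdots\theta_{v_1}\sigma$ of a section $\sigma$ of $\mathscr H^0$
is primitive for \emph{every} K\"ahler class on $Z$.

\section{An estimate for Hodge norms}\label{sec3}

\begin{say}[The root]\label{say-root}
Let $V\subset Y\setminus D$ be a nonempty Zariski open set. Let $s$ be a
nonzero algebraic section of $\omega_f^{\otimes N}$ on $f^{-1}(V)$ which
vanishes along $E\cap f^{-1}(V)$. Adjoin to $\mathbb C(X)$ an $N$-th root of
the coefficient of $s$ in a rational frame of $\omega_f$, and take a smooth
projective model. We get a generically finite surjective morphism
$\psi\colon Z\to X$, and a section $\sigma$ of $\psi^*\omega_f$ over $V$ with
$\sigma^{\otimes N}=\psi^*s$. It vanishes on $\psi^{-1}(E)$.

Put $g=f\circ\psi$, and let $Z^\circ\subset Z\setminus\psi^{-1}(E)$ be the open
set where $\psi$ is \'etale. We shrink $V$ so that $g$ is smooth over $V$ and
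$Z_y\cap Z^\circ$ is dense in $Z_y$ for all $y\in V$.

Let $\eta$ be a local section of $\Omega^p_X(\log E)$. At a general point of a
divisor $\{z=0\}\subset\psi^{-1}(E)$, each $\psi^*(dx_j/x_j)$ is a constant
multiple of $dz/z$ plus a holomorphic form. So $\psi^*\eta$ has at most simple
poles, and therefore
\begin{equation}\label{eq-nopole}
h\,\psi^*\eta\ \text{ is holomorphic if $h$ is a holomorphic function
vanishing on $\psi^{-1}(E)$.}
\end{equation}
Since $\omega_f=\Omega^d_{X/Y}(\log E)$ over $V$, this shows that $\sigma$ is a
regular relative $d$-form on $g^{-1}(V)$. Thus $\sigma$ is a nonzero section
of $\mathscr H^0$, and
\begin{equation}\label{eq-fiber}
\|\sigma(y)\|^2=\deg\psi\cdot\int_{X_y}|s|^{2/N}\qquad(y\in V).
\end{equation}
\end{say}

The point of the next theorem is that $K$ may meet $Y\setminus V$.

\begin{thm}\label{thm-est}
Let $Y^\circ$ be as in Lemma \ref{lem-lift}. Let $U\subset Y^\circ$ be open in
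the classical topology, and let $K\subset U$ be compact. For any holomorphic
sections $v_1,\dots,v_q$ of $\mathscr T$ on $U$, there is a constant $C$ such
that
\[
\|\theta_{v_q}\cdots\theta_{v_1}\sigma\|\leq C\|\sigma\|
\quad\text{on }K\cap V.
\]
\end{thm}

\begin{proof}
By Lemma \ref{lem-lift} and a partition of unity, $v_j$ lifts to a $C^\infty$
section $\tilde v_j$ of $T_X(-\log E)$ on $f^{-1}(U)$. Put
$\mu_j=\dbar\tilde v_j$. As $v_j$ is holomorphic, $\mu_j$ takes its values in
the logarithmic vector fields tangent to the fibers of $f$. We denote the
pull-backs of $\tilde v_j$ and $\mu_j$ to $Z^\circ$ by the same symbols.

\smallskip
\noindent\emph{Step 1: Forms.}
Call a form on $g^{-1}(U\cap V)$ \emph{good} if it is locally a finite sum of
forms
\[
\psi^*\beta\wedge h\,\psi^*\eta,
\]
where $\beta$ is a $C^\infty$ form of type $(0,*)$ on $X$, and $h$ and $\eta$
are as in \eqref{eq-nopole}. Good forms are $C^\infty$. Logarithmic vector
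fields contract logarithmic forms to logarithmic forms. Hence contraction
with $\tilde v_j$ or $\mu_j$, at first defined only on $Z^\circ$, takes good
forms to good forms.

A partition of unity on $X$ gives a good $(d,0)$-form $A_0$ which restricts to
$\sigma$ on every fiber. Put $A_j=\mu_j\ctr A_{j-1}$. Fix $y\in K\cap V$, and
let $\alpha_j=A_j|_{Z_y}$. This is a $C^\infty$ form on all of $Z_y$, and
$\alpha_j=\mu_j\ctr\alpha_{j-1}$ on $Z_y\cap Z^\circ$.

\smallskip
\noindent\emph{Step 2: Classes.}
We claim that $\alpha_j$ is $\dbar$-closed and represents
$\theta_{v_j}\cdots\theta_{v_1}\sigma$ at $y$. This is clear for $j=0$. Assume
it for $j-1$, and choose a $C^\infty$ lift $\hat v_j$ of $v_j$ to
$g^{-1}(U\cap V)$ of type $(1,0)$. On $Z^\circ$, the vector field
$w=\hat v_j-\tilde v_j$ is tangent to the fibers. It may be singular outside
$Z^\circ$, but
\[
w\ctr\alpha_{j-1}=(\hat v_j\ctr A_{j-1}-\tilde v_j\ctr A_{j-1})|_{Z_y}
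\]
is $C^\infty$ on $Z_y$ by Step 1. By \eqref{eq-leibniz}, we have
\[
\alpha_j=\dbar\hat v_j|_{Z_y}\ctr\alpha_{j-1}-\dbar(w\ctr\alpha_{j-1})
\]
on $Z_y\cap Z^\circ$, and hence on $Z_y$ by continuity. The claim now follows
from (H1).

\smallskip
\noindent\emph{Step 3: Norms.}
Fix K\"ahler forms $\omega_1$ on $X$ and $\omega_2$ on $Z$. Let
$|\cdot|_\varepsilon$ and $dV_\varepsilon$ be the norm and the volume form on
$Z_y$ defined by $\Omega_\varepsilon=\psi^*\omega_1+\varepsilon\omega_2$. The
class $[\alpha_q]$ is primitive for $\Omega_\varepsilon$ whenever
$\varepsilon>0$, so (H2) gives
\[
\|[\alpha_q]\|^2\leq\int_{Z_y}|\alpha_q|_\varepsilon^2\,dV_\varepsilon.
\]
Locally, $\alpha_q$ is a finite sum of forms $\psi^*\beta\wedge\gamma$, where
$\gamma$ is a holomorphic $(d-q)$-form on $Z_y$. We have
$|\psi^*\beta|_\varepsilon\leq|\beta|_{\omega_1}\circ\psi$ because
$\Omega_\varepsilon\geq\psi^*\omega_1$. Moreover,
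\[
|\gamma|_\varepsilon^2\,dV_\varepsilon
=i^{(d-q)^2}\gamma\wedge\bar\gamma\wedge\Omega_\varepsilon^q/q!
\]
does not increase as $\varepsilon$ decreases. So we may let $\varepsilon\to0$
by dominated convergence.

On $Z_y\cap Z^\circ$, the map to $X_y$ is a local isometry for $\Omega_0$ and
$\omega_1$. The $T_X$-valued forms $\mu_j$ are bounded with respect to
$\omega_1$ on the compact set $f^{-1}(K)$. Hence
$|\alpha_q|_0\leq C|\alpha_0|_0$ pointwise, with $C$ independent of $y$, and
\[
\|[\alpha_q]\|^2\leq\int_{Z_y\cap Z^\circ}|\alpha_q|_0^2\,dV_0
\leq C^2\int_{Z_y\cap Z^\circ}|\alpha_0|_0^2\,dV_0=C^2\|\sigma(y)\|^2.
\qedhere
\]
\end{proof}

\section{Proofs of the theorems}\label{sec4}

\begin{proof}[Proof of Theorem \ref{thm-root}]
A torsion-free sheaf agrees with its double dual on a large open set. So, for
some large $Y^\circ$ as in Lemma \ref{lem-lift}, the hypothesis gives a
nonzero homomorphism
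\[
s\colon f^*\mathscr M\to\omega_f^{\otimes N}\quad\text{on }f^{-1}(Y^\circ).
\]

\smallskip
\noindent\emph{Step 1: Adjunction.}
Suppose that $s$ does not vanish identically on a horizontal component $S$ of
$E$. The morphism $f|_S\colon (S,(E-S)|_S)\to(Y,D)$ satisfies the hypotheses
of Theorem \ref{thm-main}, and $\omega_{f|_S}=\omega_f|_S$ by adjunction. Thus
we may replace $(X,E,s)$ by $(S,(E-S)|_S,s|_S)$, which lowers $d$. After at
most $d$ such replacements, $s$ vanishes on every horizontal component of $E$.

\smallskip
\noindent\emph{Step 2: The sheaf $\mathscr Q$.}
Choose a nonempty Zariski open set $V\subset Y^\circ\setminus D$ on which
$\mathscr M$ has a generator $m$. Apply \ref{say-root} to the section $s(m)$,
shrinking $V$ as there. Consider the algebraic homomorphisms
\[
\tau_q\colon T_V^{\otimes q}\to\mathscr H^q,\qquad
v_1\otimes\dots\otimes v_q\mapsto\theta_{v_q}\cdots\theta_{v_1}\sigma.
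\]
We have $\tau_0\neq0$ and $\tau_{d+1}=0$. Let $\tau=\tau_k$ be the last
nonzero one. Its image consists of primitive classes killed by $\theta$. Let
$\mathscr G$ be the torsion-free quotient of $\mathscr T^{\otimes k}$ on $Y$
whose restriction to $V$ is this image, and let $r>0$ be its rank. Then
$\mathscr Q=\mathscr G^\vee$ is a saturated subsheaf of
$(\Omega^1_Y(\log D))^{\otimes k}$. We must show that
\[
\mathscr R=(\det\mathscr Q)^{\otimes N}\otimes\mathscr M^{\otimes -r}
\]
is pseudo-effective. We shrink $Y^\circ$, keeping it large, so that
$\mathscr G$ is locally free on it and $\Sigma=Y^\circ\setminus V$ is a smooth
divisor, possibly empty.

\smallskip
\noindent\emph{Step 3: A metric on $\mathscr R$.}
Let $U$ be a small polydisc in $Y^\circ$. On a neighborhood of its closure,
choose a generator $m_U$ of $\mathscr M$ and sections $\xi_1,\dots,\xi_r$ of
$\mathscr T^{\otimes k}$ which induce a frame of $\mathscr G$. On $U\cap V$,
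put
\[
u=N\log\|\tau(\xi_1)\wedge\dots\wedge\tau(\xi_r)\|^2+r\log|m_U/m|^2.
\]
This function is psh by (H3), and is not identically $-\infty$. If a change of
choices multiplies the generator
$(\xi_1\wedge\dots\wedge\xi_r)^{\otimes N}\otimes m_U^{\otimes r}$ of
$\mathscr R^{\vee}$ by a unit $a$, then $u$ changes by $\log|a|^2$. So the
functions $u$ are the weights of a singular metric on $\mathscr R$ over
$Y^\circ\cap V$.

Theorem \ref{thm-est} gives $\|\tau(\xi_j)\|\leq C\|\sigma\|$ on $U\cap V$. By
Hadamard's inequality and \eqref{eq-fiber}, we obtain
\begin{equation}\label{eq-bound}
e^{u(y)/(Nr)}\leq C^2|m_U/m|^{2/N}\|\sigma(y)\|^2
=C^2\deg\psi\cdot\int_{X_y}|s(m_U)|^{2/N}.
\end{equation}

\smallskip
\noindent\emph{Step 4: Extension.}
Let $U$ be centered at a point of $\Sigma$, with coordinates such that
$\Sigma\cap U=\{t_1=0\}$. Then $D\cap U$ is either $\{t_1=0\}$ or empty. In
both cases, $E\cup f^{-1}(\Sigma)$ has normal crossings over $U$. Consider the
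meromorphic $N$-canonical form
\[
\Xi=s(m_U)\otimes f^*\Bigl(\frac{dt_1}{t_1}\wedge dt_2\wedge\dots\wedge
dt_n\Bigr)^{\otimes N}
\]
on $f^{-1}(U)$. It has poles of order at most $N$ along the components of
$f^{-1}(\Sigma)$, on which $f^*t_1$ vanishes. By Step 1, it has poles of order
at most $N-1$ along the horizontal components of $E$. There are no other
poles.

Thus, in suitable local coordinates $z_j$ on $X$, the density of
$|f^*t_1|^{2\varepsilon}|\Xi|^{2/N}$ is at most a constant times
$\prod_j|z_j|^{2\delta-2}$, where $\delta=\min(\varepsilon,1/N)$. This is
integrable for $\varepsilon>0$. Since $f$ is proper, \eqref{eq-bound} and
Fubini's theorem give
\[
\int_{U\cap V}e^{u/(Nr)}|t_1|^{2\varepsilon-2}\,d\lambda
\leq C'\int_{f^{-1}(U)}|f^*t_1|^{2\varepsilon}|\Xi|^{2/N}<\infty.
\]
By Lemma \ref{lem-ext}, the weights extend as psh functions across $\Sigma$.
They then extend across $Y\setminus Y^\circ$, which has codimension at least
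two. Hence $\mathscr R$ is pseudo-effective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Apply Theorem \ref{thm-root} to $\mathscr M=\mathscr L^{\otimes N}$. Then
$\mathscr P=\det\mathscr Q\otimes\mathscr L^{\otimes -r}$ is pseudo-effective.
On the large open set where $\mathscr Q$ is locally free, antisymmetrization
gives an injection
\[
\mathscr L^{\otimes r}\otimes\mathscr P=\det\mathscr Q\to
\mathscr Q^{\otimes r}\to\left(\Omega^1_Y(\log D)\right)^{\otimes kr}.
\]
The composite extends to $Y$, since its source and target are locally free.
\end{proof}

\section{Proofs of the corollaries}\label{sec5}

Here we need two results of Campana and P\u aun.

\begin{thm}[{\cite[Theorems 7.6 and 1.3]{CP}; see also
\cite[Theorems 3.9 and 3.8]{Pa}}]\label{thm-cp}
Let $Y$ be a smooth projective variety with a simple normal crossing divisor
$D$, and let $q\geq0$.
\begin{itemize}
\item[{\rm (1)}] If a pseudo-effective line bundle has a nonzero homomorphism
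to
\[
(\Omega^1_Y(\log D))^{\otimes q}\otimes(\omega_Y(D))^{\otimes p}
\]
with $p>0$, then $K_Y+D$ is pseudo-effective.
\item[{\rm (2)}] If $K_Y+D$ is pseudo-effective, then so is the determinant of
every torsion-free quotient of $(\Omega^1_Y(\log D))^{\otimes q}$.
\end{itemize}
\end{thm}

\begin{proof}[Proof of Corollary \ref{cor-descent}]
Theorem \ref{thm-root} gives $\mathscr Q$ such that
\[
P=Nc_1(\mathscr Q)+br(K_Y+D)-rA
\]
is pseudo-effective. Hence
$(\det\mathscr Q)^{\otimes N}\otimes(\omega_Y(D))^{\otimes br}$ is
pseudo-effective as well. It embeds in
$(\Omega^1_Y(\log D))^{\otimes krN}\otimes(\omega_Y(D))^{\otimes br}$, so
$K_Y+D$ is pseudo-effective by Theorem \ref{thm-cp} (1). By (2), the class
$kn^{k-1}(K_Y+D)-c_1(\mathscr Q)$ is pseudo-effective. Adding $N$ times this
class to $P$, we get the assertion with $c=b+Nkn^{k-1}/r$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-kodaira}]
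A nonzero section of $N(K_X+E)-f^*A$ gives a homomorphism as in Corollary
\ref{cor-descent}, with $b=N$. For (i), take $A=0$. For (ii), take
$A=N\varepsilon D$ with $N$ sufficiently divisible. Under the hypothesis of
(iii), such a section exists for some ample $A$ and some $N>0$
\cite[Proposition 1.14]{M}, so $K_Y+D$ is big.

For (iv), put $\mathscr F=f_*\mathscr O_X(N(K_X+E))$. It suffices to show that
$h^0(\mathscr F)\leq\rank\mathscr F$ for all $N>0$. Suppose not. Let
$\mathscr F'\subset\mathscr F$ be the subsheaf generated by the global
sections, let $\rho$ be its rank, and write
$\det\mathscr F'=\mathscr O_Y(A)$. Choose $\rho$ global sections which are
generically a basis of $\mathscr F'$. Some other global section has a
nonconstant coordinate in this basis, and Cramer's rule gives
$h^0(Y,A)\geq2$.

We now use Park's fiber product trick \cite[Corollary 1.4]{Pa}, which can be
checked directly. Resolve the main component of the $\rho$-fold fiber product
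of $X$ over $Y$, without changing it over $Y\setminus D$. We obtain
$f'\colon X'\to Y$ with projections $p_j\colon X'\to X$, and we arrange that
$E'=\bigcup_jp_j^{-1}(E)$ is a simple normal crossing divisor. Then $f'$
satisfies the hypotheses of Theorem \ref{thm-main}. By Lemma \ref{lem-lift}
for $f$ and $f'$, the exterior product of relative logarithmic forms defines
a homomorphism $\bigotimes_jp_j^*\omega_f\to\omega_{f'}$ over a large open
subset of $Y$. It is an isomorphism over $Y\setminus D$. Antisymmetrization
and the K\"unneth formula therefore give injections
\[
\mathscr O_Y(A-N\rho(K_Y+D))\to
\bigl((f_*\omega_f^{\otimes N})^{\otimes\rho}\bigr)^{\vee\vee}\to
(f'_*\omega_{f'}^{\otimes N})^{\vee\vee}.
\]
By Corollary \ref{cor-descent} for $f'$, the class $c(K_Y+D)-A$ is
pseudo-effective for some $c>0$. Adding a pseudo-effective class does not
decrease $\kappa_\sigma$ \cite[Chapter V]{N}. Hence
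$\kappa_\sigma(Y,K_Y+D)\geq\kappa(Y,A)\geq1$, a contradiction.
\end{proof}

\end{document}
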